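# Local structure and rigidity of domain wall space-times without symmetry assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local geometry of thin domain walls of nonzero tension between four-dimensional vacuum space-times of Petrov type D or O, with arbitrary cosmological constants. Nothing is assumed about the shape, motion or symmetry of the wall. Israel's junction conditions force the wall to be totally umbilic or locally rotationally symmetric, and in the second case the symmetry extends to both sides. It follows that no wall can join a rotating Kerr–(anti-)de Sitter black hole to a Kerr–(anti-)de Sitter, Schwarzschild–(anti-)de Sitter or maximally symmetric region. Between the non-rotating members of this family every wall is spherical, planar or hyperbolic. The equivalence of the comoving-coordinate and moving-wall approaches therefore holds without its usual symmetry hypothesis.

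## I. INTRODUCTION

A domain wall separates two vacua, and the boundary of a bubble formed in false vacuum decay is the standard example [1]. In the thin-wall limit it is a timelike hypersurface $\Sigma$ of constant tension $\sigma$. The regions $V^+$ and $V^-$ on its two sides solve Einstein's equations with cosmological constants $\Lambda_\pm$, and they are joined by Israel's conditions [2].

Exact solutions are obtained in two ways. The moving-wall (MW) approach takes known metrics for $V^\pm$ and looks for a hypersurface along which they can be joined [3]. The comoving-coordinate (CC) approach solves the field equations with the wall at a fixed coordinate value [4]. Mukohyama *et al* [5] and Bowcock *et al* [6] related the two approaches for reflection-symmetric branes. Wu and Wang [7] proved their equivalence without reflection symmetry for the metrics

$$
g=-U\,dt^2+U^{-1}dr^2+r^2dV_2,\qquad U=k-\frac{2M}{r}-\frac{\Lambda}{3}r^2, \tag{1}
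$$

where $dV_2$ has constant curvature $k$. These works assume from the start that the wall and both regions share a spherical, planar or hyperbolic symmetry.

The MW approach makes sense without this assumption. One may try a wall of another shape in the background (1), or use rotating and accelerating black holes. The latter belong to the Plebański–Demiański family, which in the form of Griffiths and Podolský [8] reads

$$
g=\frac{1}{(1-\alpha pr)^2}\Big[-\frac{\mathcal Q}{\varrho^2}(dt-\omega p^2d\phi)^2+\frac{\mathcal P}{\varrho^2}(\omega\,dt+r^2d\phi)^2+\frac{\varrho^2}{\mathcal Q}dr^2+\frac{\varrho^2}{\mathcal P}dp^2\Big]. \tag{2}
$$

Here $\varrho^2=r^2+\omega^2p^2$, and $\mathcal Q(r)$, $\mathcal P(p)$ are polynomials of degree at most four. The parameters $\alpha$ and $\omega$ measure acceleration and rotation. The only nonzero Weyl scalar is

$$
\Psi=-\Psi_2=(m+iN)\Big(\frac{1-\alpha pr}{r+i\omega p}\Big)^3, \tag{3}
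$$

with $N=0$ when $\omega=0$. Setting $\alpha=0$ gives the Kerr–NUT–(anti-)de Sitter metrics, and $\alpha=\omega=0$ gives (1). A type D Weyl tensor singles out two orthogonal *principal planes*, one of them spanned by the principal null directions. In (2), one plane contains $\nabla r$ and the other contains $\nabla p$.

As far as we know, only special cases of this matching problem have been treated. Oshita *et al* [9] joined Kerr to Kerr–anti-de Sitter approximately, using a prescribed shape and anisotropic pressures. Saito and Yoo [10] studied stationary axisymmetric bubbles in Kerr–de Sitter, and found numerically that their fitted Kerr interior violates some of the junction conditions. With reflection symmetry the wall is totally umbilic. Umbilic hypersurfaces in static backgrounds such as (1) were classified by Cederbaum and Galloway [11] and Wolff [12], and non-spherical examples exist around accelerating black holes [13, 14]. Without reflection symmetry the wall need not be umbilic, so these classifications do not apply.

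In this paper $\Sigma$ is any connected timelike wall with $\sigma\neq0$. Each of $V^\pm$ is smooth up to $\Sigma$, and is either conformally flat or of type D at every point. We prove the following.

**(A)** *The normal of $\Sigma$ lies in a principal plane of each type D side, and one of two alternatives holds.*

*(i) $\Sigma$ is totally umbilic, and the two Weyl tensors agree on it, with $\Psi_+=\Psi_-$ real.*

*(ii) $\Sigma$ has no umbilic point. Its metric is locally $\mp d\tau^2+R(\tau)^2dV_2$ or $\mp(d\tau+\mathcal A)^2+dV_2$. Here $dV_2$ has constant curvature (Riemannian for the upper sign, Lorentzian for the lower), and $d\mathcal A$ is a nonzero constant multiple of its area form. The corresponding three- or four-parameter local isometry group extends to both sides near $\Sigma$.*

**(B)** *Suppose $V^+$ has the metric (2) with $m+iN\neq0$ and $(\alpha,\omega)\neq(0,0)$. Then only (i) occurs, so $V^-$ cannot be Minkowski or (anti-)de Sitter space-time. If $\omega\ne0$, then either $N=0$ and $\Sigma\subset\{p=0\}$, or $m=0$ and $\Sigma\subset\{r=0\}$.*

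**(C)** *Suppose each side has constant curvature, or the metric (1), or the metric (2) with $\alpha=0$. Then no side with nonzero Weyl tensor rotates. The wall and both sides locally share a spherical, planar or hyperbolic symmetry, and the space-time admits the comoving coordinates of [7].*

The paper is organized as follows. Sec. II reduces the junction conditions to equations for four complex vector fields on $\Sigma$. Sec. III shows that these fields are parallel, which is the main step. Sec. IV derives (A)–(C), and Sec. V discusses their scope. Two algebraic calculations are given in the appendices.

The signature is $(-+++)$ and $\kappa=8\pi G$. The induced metric and its connection are $h$ and $D$. The unit normal $n$ points from $V^-$ to $V^+$, and $KX=\nabla_Xn$ is the extrinsic curvature.

## II. ON THE JUNCTION CONDITIONS BETWEEN TYPE D REGIONS

We use complex tangent vectors of $\Sigma$. A dot denotes the bilinear extension of $h$, and $|a|^2=a\cdot a$ may be complex. The cross product and $\epsilon_{abc}$ have their Euclidean form in a complex orthonormal frame. Since $h$ is Lorentzian, $\epsilon_{abc}$ is an imaginary tensor.

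We identify a vector $a$ with the linear form $X\mapsto a\cdot X$, and symmetric tensors with polynomials. Thus $ab$ is the symmetrized product and $a^2=a\otimes a$. The sign $\equiv$ means equality modulo multiples of $h$, that is, equality on all complex null vectors.

Israel's conditions say that $h$ is the same on both sides and that

$$
K_+-K_-=-2\beta h,\qquad \beta=\kappa\sigma/4\neq0 . \tag{4}
$$

Hence $K_\pm=H_\pm h+S$ with a common trace-free part $S$. Put $E_{ab}=C_{anbn}$ and $B_{ab}=\frac12\epsilon_{acd}C_{bncd}$, where $C$ is the Weyl tensor. By the Gauss equation, the sectional curvature of $h$ on the plane orthogonal to a unit vector $a$ is

$$
\sec(a^\perp)=\tfrac13\Lambda+H^2+(E-HS+\operatorname{adj}S)(a,a), \tag{5}
$$

where $(\operatorname{adj}S)(a,a)$ is the determinant of $S$ restricted to $a^\perp$.

Eq. (5) holds on both sides. The trace of the difference shows that $\Lambda/3+H^2$ is continuous, so by (4) the $H_\pm$ are constants. The trace-free part and the Codazzi equation give

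$$
E_--E_+=2\beta S,\qquad B_+=B_-=\operatorname{curl}S, \tag{6}
$$

where $(\operatorname{curl}S)_{ab}=\epsilon_{acd}D_cS_{db}$. Such relations are familiar from asymmetric brane worlds [15].

In a type D region the self-dual Weyl operator has eigenvalues $(2\Psi,-\Psi,-\Psi)$. Its simple eigenform defines, up to sign, a complex orthogonal endomorphism $J$ with $J^2=-1$. The principal planes are the planes on which $\bar J=\pm J$. We use two known facts about type D vacuum metrics with any $\Lambda$:

- $J$ is parallel for the complex metric $\Psi^{2/3}g$ [16].
- $J\nabla\Psi^{-1/3}$ is a complex Killing vector [17].

With $f=\frac13\ln\Psi$, the first fact reads

$$
(\nabla_XJ)Y=-(JY)(f)X+g(X,JY)\nabla f+Y(f)JX-g(X,Y)J\nabla f . \tag{7}
$$

On $\Sigma$, the vector $v=Jn$ is tangent and has $|v|^2=1$. For tangent $X$ we have $JX=\zeta\,v\times X-(v\cdot X)n$, where the sign $\zeta=\pm1$ is opposite for $J$ and $\bar J$. On 2-forms $n\wedge a+\zeta{*a}$ the Weyl operator acts by $a\mapsto(E-\zeta B)a$. Therefore

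$$
E-\zeta B=\Psi(3v^2-h). \tag{8}
$$

Taking $Y=n$ in (7) and projecting onto $\Sigma$ yields

$$
D_Xv=-(u\cdot v)X+(v\cdot X)u+\zeta\,v\times(\nu X+SX), \tag{9}
$$

where $u=Df$ and $\nu=n(f)+H$.

There are four copies of these equations. We label $J_+,\bar J_+,J_-,\bar J_-$ by $j=1,2,3,4$, with $\zeta_1=\zeta_3=1$ and $\zeta_2=\zeta_4=-1$. Define $q_j$, up to sign, by $q_j^2=-(3\Psi_j/2\beta)v_j^2$. On a conformally flat side $q_j=0$, and the corresponding terms below are absent. Eqs. (6) and (8) become

$$
S\equiv q_1^2-q_3^2\equiv q_2^2-q_4^2,\qquad \operatorname{curl}S\equiv\beta(q_1^2-q_2^2),\qquad E_+\equiv-\beta(q_1^2+q_2^2). \tag{10}
$$

In particular, there is a purely imaginary function $\lambda$ such that

$$
q_1^2-q_2^2-q_3^2+q_4^2=\lambda h . \tag{11}
$$

Let $G_j=q_1^2-q_3^2$ for odd $j$ and $G_j=q_2^2-q_4^2$ for even $j$. Put $\varpi_j=\zeta_j(\nu_j-\frac13\operatorname{tr}G_j)$. Omitting the label $j$, Eq. (9) gives

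$$
D_Xq=\tfrac32(u\cdot X)q-(u\cdot q)X+(q\cdot X)u+q\times(\varpi X+\zeta GX). \tag{12}
$$

We can now differentiate both expressions for $S$ in (10). The calculation in Appendix A gives

$$
u_1q_1^2-u_2q_2^2-u_3q_3^2+u_4q_4^2\equiv0, \tag{13}
$$

$$
\Phi_1-\Phi_3+3(q_1\times q_3)^2\equiv\beta(q_1^2-q_2^2), \tag{14}
$$

$$
\Phi_2-\Phi_4-3(q_2\times q_4)^2\equiv\beta(q_1^2-q_2^2), \tag{15}
$$

where $\Phi_j=2q_j\,(u_j\times q_j)+3\varpi_jq_j^2$.

## III. ALIGNMENT OF DOMAIN WALL SOLUTIONS

We call the wall *aligned* at a point if all nonzero $q_j$ are parallel there. This is a closed condition. We suppose that it fails on an open set and derive a contradiction. By shrinking the set, we may assume that each of the finitely many quantities considered below vanishes either everywhere or nowhere on it.

All four $q_j$ are nonzero. Indeed, if $q_3=q_4=0$, the left side of (11) has rank at most two. Then $\lambda=0$ and $q_2=\pm q_1$, which is alignment. The case $q_1=q_2=0$ is the same.

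Moreover, *no $q_i$ with odd $i$ is parallel to a $q_j$ with even $j$.* Otherwise take $v_i=v_j=v$, subtract the two copies of (9), and contract with $X$, where $X$ is either null direction of $v^\perp$. Since $X\times v=\pm iX$, we find $S(X,X)=0$. By (10), the remaining two vectors are then orthogonal to both null directions of $v^\perp$. So they are parallel to $v$, which is again alignment.

We will twice use the following continuation argument. Let $\partial$ be a complex vector field, and let $w$ and $C$ be functions with $\partial w\neq0$ and $\partial C=0$, where $C$ may have several components. Suppose $F(w,C)=0$ with $F$ holomorphic. Repeated application of $(\partial w)^{-1}\partial$ shows that all $w$-derivatives of $F$ vanish at a given point. So, with $C$ frozen, $F=0$ is an identity in $w$ and may be analytically continued.

Auxiliary symbols introduced in each case below are local to that case.

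### A. Case I: $\lambda=0$

Now all $G_j$ equal one real tensor $G$. If $q_1$ and $q_3$ were parallel, $G$ would be a multiple of both $q_1^2$ and $q_2^2$, and so would vanish. Then $S=0$, and (10) would give $q_2=\pm q_1$. Hence the four vectors are pairwise non-parallel.

We have $(q_1+q_3)(q_1-q_3)=(q_2+q_4)(q_2-q_4)$. By unique factorization, after a choice of sign for $q_4$,

$$
q_2=cq_1+sq_3,\qquad q_4=sq_1+cq_3,\qquad c=\cosh\psi,\quad s=\sinh\psi, \tag{16}
$$

where $\psi$ is complex and $cs\ne0$. Put $e=q_1\times q_3=q_2\times q_4$. Then $e\neq0$ and $Ge=0$.

#### 1. $|e|^2\neq0$

Modulo $h$, every polynomial is uniquely of the form $F_0+eF_1$, where $F_0$ and $F_1$ are polynomials in $q_1,q_3$. The terms linear in $e$ in (14) and (15) show that $u_j=\mu_jq_j+A_je$.

The cubes of four pairwise non-parallel vectors in a plane are linearly independent. So (13) gives $\mu_j=0$ and

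$$
A_1q_1^2-A_3q_3^2=A_2q_2^2-A_4q_4^2 .
$$

By (16), all $A_j$ are then equal, and $u_j=Ae$.

Define

$$
x=|q_1|^2-|q_3|^2,\qquad y=|q_1|^2+|q_3|^2,\qquad z=2q_1\cdot q_3,
$$

and define $\tilde y,\tilde z$ in the same way from $q_2,q_4$. We use the identities

$$
e\times q_1=|q_1|^2q_3-\tfrac z2q_1,\qquad e\times q_3=\tfrac z2q_3-|q_3|^2q_1,\qquad e^2\equiv z\,q_1q_3-|q_3|^2q_1^2-|q_1|^2q_3^2,
$$

and their analogues for $q_2,q_4$. Expand (14) in $q_1,q_3$ and (15) in $q_2,q_4$. The mixed coefficients give

$$
2Ay+3z=2A\tilde y-3\tilde z=-2\beta cs, \tag{17}
$$

and the sums of the coefficients of the squares give

$$
3(\varpi_1-\varpi_3)=2Az+3y-2\beta s^2,\qquad 3(\varpi_2-\varpi_4)=2A\tilde z-3\tilde y+2\beta s^2 . \tag{18}
$$

For $X\perp e$, Eq. (12) shows that $D_Xq_j$ is parallel to $e$. Hence all products $q_i\cdot q_j$ are constant along $e^\perp$. Let a prime denote the derivative along $e/|e|^2$. Eqs. (12) and (18) give $(|q_j|^2)'=3A|q_j|^2$ and

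$$
z'=3Az-2(\varpi_1-\varpi_3)=\tfrac53Az-2y+\tfrac43\beta s^2,\qquad \tilde z'=\tfrac53A\tilde z+2\tilde y-\tfrac43\beta s^2. \tag{19}
$$

Put $Y=cy+sz$ and $Z=sy+cz$. By (16),

$$
y=cY-sZ,\quad \tilde y=cY+sZ,\quad z=cZ-sY,\quad \tilde z=cZ+sY .
$$

So (17) is equivalent to

$$
(2As-3c)Z=0,\qquad (2Ac-3s)Y=-2\beta cs . \tag{20}
$$

In particular $Y\neq0$. The derivative formulas, with $\beta$ eliminated by (20), become

$$
(cY)'=3AcY,\qquad (sY)'=3AsY+2Y/c .
$$

Consequently

$$
\psi'=2 . \tag{21}
$$

Suppose $Z\ne0$. Then (20) gives $A=3c/2s$ and $cY=-\frac23\beta c^2s^2$. The equation for $(cY)'$ becomes $4(s/c+c/s)=9c/2s$. This makes $\psi$ constant and contradicts (21).

Therefore $Z=0$. With $T=\tanh\psi$ we have $y=\tilde y\ne0$, $z=-Ty$ and $A=\frac32T-\beta cs/y$. Integrating $dy/d\psi=\frac32Ay$ and $dx/d\psi=\frac32Ax$ gives

$$
y=6\beta c^2+C_1c^{9/4},\qquad x=C_2\,y, \tag{22}
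$$

with constants $C_1,C_2$. We now show that (22) violates the Gauss equation.

Since $T=(\tilde z-z)/(\tilde y+y)$, the planes $e^\perp$ are tangent to the level surfaces of $\psi$. These surfaces are flat, because $q_1$ and $q_3$ are parallel fields for their induced connection. By (12), (18) and (20), their second fundamental form is

$$
\mathrm{II}(q_1,q_1)=\tfrac{|e|}{2}\big[(A+T)y+Ax\big],\qquad \mathrm{II}(q_3,q_3)=\tfrac{|e|}{2}\big[(A+T)y-Ax\big],
$$

$$
\mathrm{II}(q_1,q_3)=\tfrac{|e|}{2}(Az+\varpi_1-\varpi_3-y)=-\tfrac{|e|}{2}(A+T)Ty .
$$

The Gram determinant of $q_1,q_3$ is $|e|^2=\frac14(y^2/c^2-x^2)$. Flatness therefore gives

$$
\sec(e^\perp)=-\tfrac14\big[(A+T)^2y^2/c^2-A^2x^2\big].
$$

On the unit vector $e/|e|$, the tensors $E_+$, $S$ and $\operatorname{adj}S$ take the values $\beta(x+y)/3$, $-x/3$ and $-|e|^2-2x^2/9$. So (5) becomes

$$
\big[(A+T)^2-1\big]\frac{y^2}{c^2}+\Big(\frac19-A^2\Big)x^2+\frac43\beta y+k_1x+k_0=0, \tag{23}
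$$

with constants $k_0,k_1$.

Insert (22) and continue to real $\psi\to+\infty$. Then $T\to1$ and $y\to\infty$. Also $A\to3/2$ if $C_1\ne0$, and $A\to4/3$ if $C_1=0$. Dividing (23) by $y^2$ shows that $C_2=0$. Dividing by $y$ then requires

$$
\big[(A+T)^2-1\big]\,y/c^2\to-\tfrac43\beta .
$$

The left side is unbounded if $C_1\neq0$, and tends to $80\beta/3$ if $C_1=0$. This is a contradiction.

#### 2. $|e|^2=0$

The $q_j$ now span a real null plane, the range of $G$. Choose a real frame $\ell,w,\underline\ell$ with $\ell$ along $e$, whose only nonzero products are $\ell\cdot\underline\ell=w\cdot w=1$, and with $\ell\times w=i\ell$. Then

$$
v_j=w+t_j\ell,\qquad u_j=\theta_j\underline\ell+b_jw+a_j\ell,
$$

where the four $t_j$ are distinct. Contracting (9) with $\ell$ gives

$$
w\cdot D_X\ell=-\theta_j\,w\cdot X+(b_j-i\varpi_j)\,\ell\cdot X . \tag{24}
$$

Thus $\theta=\theta_j$ and $\chi=b_j-i\varpi_j$ do not depend on $j$, and $\ell$ is tangent to geodesics. We take the frame to be parallel along them.

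By (24), $[\ell,w]=\theta w$ and $[\ell,\underline\ell]=-\chi w$, up to multiples of $\ell$. Apply these commutators to $f_j$, and use (9) with $X=\ell$. This gives

$$
\ell(t_j)=\chi-2b_j-\theta t_j,\qquad \ell(b_j)=\theta b_j+\dots,\qquad \ell(a_j)=-\chi b_j+\dots, \tag{25}
$$

where the omitted terms do not depend on $j$. We also have $\ell(|q_j|^2)=3\theta|q_j|^2$.

Write

$$
\langle F\rangle=|q_1|^2F_1-|q_2|^2F_2-|q_3|^2F_3+|q_4|^2F_4 .
$$

Eq. (11) says that $\langle1\rangle=\langle t\rangle=\langle t^2\rangle=0$. Since the $t_j$ are distinct, $\langle t^3\rangle\neq0$. Applying $\ell$ to $\langle t\rangle=\langle t^2\rangle=0$ gives $\langle b\rangle=\langle bt\rangle=0$. Hence the cubic polynomial interpolating $b_j$ at the points $t_j$ has degree at most one, say $b_j=b_0+\gamma t_j$.

Eq. (13) now gives

$$
\langle a\rangle=0,\qquad\langle2at+bt^2\rangle=0,\qquad\langle at^2\rangle=0, \tag{26}
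$$

so that $\langle at\rangle=-\frac12\gamma\langle t^3\rangle$. Applying $\ell$ to the middle equation and using (25), we obtain

$$
0=\langle ab+b^2t\rangle=\tfrac12\gamma^2\langle t^3\rangle .
$$

So $\gamma=0$, and (26) shows that the $a_j$ are equal. Thus neither $u_j$ nor $\varpi_j$ depends on $j$.

For fixed $u$ and $\varpi$, the expression $\Phi_j$ is linear in the tensor $q_j^2$. It follows that $\Phi_1-\Phi_3=\Phi_2-\Phi_4$. Subtracting (15) from (14) leaves $6e^2\equiv0$, which contradicts $e\neq0$.

### B. Case II: $\lambda\neq0$

Put $(\xi_1,\xi_2,\xi_3,\xi_4)=(q_1,iq_2,iq_3,q_4)$, so that $\sum\xi_j^2=\lambda h$. The matrix $\xi_i\cdot\xi_j/\lambda$ is a symmetric projection of rank three. Hence there are functions $c_j$ with

$$
\xi_i\cdot\xi_j=\lambda(\delta_{ij}-c_ic_j),\qquad\sum c_j^2=1,\qquad\sum c_j\xi_j=0 . \tag{27}
$$

Let $d_j=c_j^2$ and $Y_j=c_j\xi_j$. Since $\lambda$ is imaginary, $d_2=\bar d_1$ and $d_4=\bar d_3$. No $d_j$ equals one, because $q_j$ is not null. No $d_j$ vanishes, because then $q_1\parallel q_2$ or $q_3\parallel q_4$. By the definition of $u_j$,

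$$
3u_j=D\ln[\lambda(1-d_j)] . \tag{28}
$$

We abbreviate

$$
\delta=d_2+d_4,\qquad\varphi=d_2-d_4,\qquad P=d_2d_4,\qquad b=\beta/\lambda .
$$

The same expressions in $d_1,d_3$ are denoted by $\delta',\varphi',P'$. They are the complex conjugates of $\delta,\varphi,P$. Since $\delta+\delta'=1$, neither $\delta$ nor $\delta'$ vanishes.

Eqs. (13)–(15) are linear in the $u_j$, and Appendix B reduces them as follows. The general solution of (13) is

$$
u_i=\Gamma\,(L+d_iz_i),\qquad L=\sum_jL_jY_j,\qquad z_i=\sum_j\rho_{ij}Y_j . \tag{29}
$$

Here $\Gamma\neq0$ is a normalizing factor, and $(\rho_{ij})$ is symmetric with zero diagonal and

$$
\rho_{12}=\rho_{34}=\rho-\mu,\qquad\rho_{13}=\rho_{24}=2\mu,\qquad\rho_{14}=\rho_{23}=-\rho-\mu .
$$

Put $l=L_2-L_4$, $l'=L_1-L_3$ and $\Delta=(d_2L_2+d_4L_4)/\delta-(d_1L_1+d_3L_3)/\delta'$. Then (14) implies

$$
\begin{aligned}
\delta\Delta/d_1+\delta l'/\delta'+\varphi\rho-3\delta\mu&=-bP/\delta,\\
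-\delta\Delta/d_3+\delta l'/\delta'+\varphi\rho+3\delta\mu&=-bP/\delta,\\
-\varphi'l+2\rho(\delta\delta'+2P')&=\delta P'(b\varphi/\delta^2-3).
\end{aligned} \tag{30}
$$

Eq. (15) gives the mirror image of (30) under $1\leftrightarrow2$, $3\leftrightarrow4$, $b\to-b$. This exchanges primed and unprimed quantities and reverses the sign of $\Delta$. Subtracting the first two equations in each set gives

$$
\Delta\,\delta'/P'=6\mu=-\Delta\,\delta/P . \tag{31}
$$

#### 1. $\mu=0$

Now $\Delta=0$. Eliminating $l$ and $l'$, with $\Theta=\varphi/\delta^2+\varphi'/\delta'^2$, we find

$$
\rho\Big(\frac{3\delta'}{P'}+\frac4\delta-\frac4{\delta'}\Big)=b\Theta-3,\qquad \rho\Big(\frac{3\delta}{P}+\frac4{\delta'}-\frac4{\delta}\Big)=-b\Theta-3 .
$$

The sum gives $\rho(\delta'/P'+\delta/P)=-2$, so $\rho\neq0$. The difference then gives

$$
b\,\Theta\Big(\frac{\delta'}{P'}+\frac{\delta}{P}\Big)=\frac{3\delta}{P}-\frac{3\delta'}{P'}+\frac8{\delta'}-\frac8\delta . \tag{32}
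$$

We have $z_1=-z_3=\rho(Y_2-Y_4)\neq0$ and $z_2=-z_4=\rho(Y_1-Y_3)$. If $\varphi'=0$, then (28) would give $u_1=u_3$ and hence $z_1=z_3$, which is impossible. So $\varphi\varphi'\neq0$.

Let $W=Y_1+Y_3$. By (27), $W\cdot Y_j$ equals $\lambda\delta d_j$ for odd $j$ and $-\lambda\delta'd_j$ for even $j$. In particular $W\cdot L=-\lambda\delta\delta'\Delta=0$. Let $\partial$ be the derivative along $W/(3\Gamma\lambda\rho)$. Eqs. (28) and (29) give

$$
\partial\ln[\lambda(1-d_j)]=-d_1\delta'\varphi,\quad d_2\delta\varphi',\quad d_3\delta'\varphi,\quad -d_4\delta\varphi'
$$

for $j=1,2,3,4$ respectively. Multiplying by $1-d_j$ and summing yields $\partial\lambda=0$. It then follows that

$$
\partial\delta=-\delta\delta'\varphi\varphi'\neq0,\qquad \partial b=\partial(P/\delta')=\partial(P'/\delta)=0 .
$$

Write $P=C\delta'$ and $P'=C'\delta$. With $b,C,C'$ frozen at nonzero values, (32) is an identity in $\delta$, where

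$$
\delta'=1-\delta,\qquad \varphi^2=\delta^2-4C\delta',\qquad \varphi'^2=\delta'^2-4C'\delta .
$$

Continue it to $\delta=0$, where $\varphi^2=-4C\neq0$. The left side of (32) has a pole of order three there, while the right side has at most a simple pole. This is a contradiction.

#### 2. $\mu\neq0$

Now (31) gives $\sum1/d_j=0$.

The matrix $(\rho_{ij})$ annihilates $(1,1,1,1)$. On $(1,1,-1,-1)$, $(1,-1,1,-1)$ and $(1,-1,-1,1)$ it has eigenvalues $2\rho_{12}$, $2\rho_{13}$ and $2\rho_{14}$. These sum to zero and $\rho_{13}\neq0$, so at least two are nonzero. A relation $\sum w_jz_j=0$ holds exactly when $(w_j)$ is in the kernel of this matrix. Hence the $z_j$ span at least a plane, and in any such relation the $w_j$ are equal in two disjoint pairs.

Eq. (28) gives

$$
Dd_i=(1-d_i)\Big[\sum_j(1-d_j)u_j-3u_i\Big].
$$

Differentiating $\sum1/d_i=0$ and using (29), we obtain

$$
\sum_jw(d_j)\,z_j=0,\qquad w(d)=(1-d)\Big(Id-\frac3d\Big),\qquad I=\sum_jd_j^{-2}.
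$$

So the $d_j$ split into two pairs, on each of which $w$ takes a single value. Let $s_1,s_2$ be the sums of the pairs and $p_1,p_2$ their products. Then $s_1+s_2=1$ and $s_1p_2+s_2p_1=0$.

If the first pair has distinct members, equality of $w$ means $Is_2p_1=-3$. If the second pair has distinct members, it means $Is_1p_2=-3$. These cannot both hold, because the left sides sum to zero.

So one pair, say the first, has equal members. Then $p_1=s_1^2/4$ and $p_2=-s_1s_2/4$. The second pair has discriminant $s_2^2-4p_2=s_2\neq0$, so its members are distinct. With $I=24/s_1^2+8/(s_1s_2)$, the condition $Is_1p_2=-3$ gives $s_1=3/4$.

The $d_j$ thus take only finitely many values and are constant. By (28), all $u_j$ are then equal. By (29), all $z_j$ are parallel, which is a contradiction.

This exhausts the cases, so *the wall is aligned everywhere.*

## IV. LOCAL STRUCTURE OF DOMAIN WALL SPACE-TIMES

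### A. Aligned walls

If both sides are conformally flat, (6) gives $S=0$, and (5) shows that $h$ has constant curvature. Otherwise the $v_j$ agree up to sign with a single $v$. Since $\bar v=\pm v$, the vectors $n$ and $v$ span a principal plane of each type D side.

We now have $S\equiv xv^2$, where $x=3(\Psi_--\Psi_+)/2\beta$. Eq. (9) reduces to

$$
D_Xv=-(u\cdot v)X+(v\cdot X)u+\varpi\,v\times X . \tag{33}
$$

This determines $u$ and $\varpi$ from $v$, so they do not depend on $j$. Hence the nonzero $\Psi_j$ have constant ratios, and $x$ vanishes either everywhere or nowhere. Eq. (14) gives

$$
x\,u\times v=0,\qquad x\varpi=-i\operatorname{Im}\Psi_+ . \tag{34}
$$

If $x=0$, we have alternative (i) of (A).

If $x\ne0$, then $u$ is parallel to $v$ and $\varpi$ is constant. In particular, *$\nabla\Psi$ lies in the principal plane containing $n$.* There are two possibilities.

- If $\varpi=0$, then $v$ is closed, geodesic and shear-free. Hence $h=\mp d\tau^2+R(\tau)^2dV_2$ with $R\propto e^{-f}$, and $\Psi_\pm=M_\pm/R^3$ with real constants $M_\pm$. By (5), the curvature of the surfaces of constant $\tau$ depends only on $\tau$. So $dV_2$ has constant curvature.
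- If $\varpi\ne0$, then $v$ is nowhere hypersurface-orthogonal, so the gradient $u$ vanishes. Then $v$ is a Killing vector of constant length and constant twist. The space of its orbits has curvature $\sec(v^\perp)+3\varpi^2$, which is constant by (5). This gives the second metric in (ii).

The isometries of $dV_2$ lift to $\Sigma$, and in the second case they combine with the translations of $\tau$. These isometries preserve $v$ and $\Psi_\pm$, and hence also $K_\pm$. It remains to extend them off the wall.

On a type D side, let $\xi=J\nabla\Psi^{-1/3}$ and take a parallel frame along a geodesic normal to $\Sigma$. The components of $\Psi,J,\xi,\nabla\xi$ and their conjugates obey a closed autonomous system of ordinary differential equations. This follows from (7), from $\nabla\Psi^{-1/3}=-J\xi$, and from the Killing identity expressing $\nabla\nabla\xi$ through $\xi$ and the curvature. The curvature itself is algebraic in $\Lambda,\Psi,J$ and their conjugates.

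The initial values are fixed by the data on the wall. Indeed, $v$ fixes $J$, and $\varpi$ fixes $n(f)$, so $\xi$ is known on $\Sigma$. The antisymmetric tensor $\nabla\xi$ is then fixed by tangential derivatives.

The curvature is therefore the same along normal geodesics issuing from points related by one of our isometries. The Jacobi fields, whose initial data come from $h$ and $K$, are also the same. So the metric in Gaussian normal coordinates is invariant. On a side of constant curvature only this last step is needed. This proves (A).

### B. Rotating and accelerating regions

Horizons and symmetry axes meet a timelike hypersurface in a nowhere dense set, so we may work in the coordinates of (2). Eq. (3) gives

$$
d\Psi\ \propto\ (1+i\alpha\omega p^2)\,dr+(\alpha r^2+i\omega)\,dp, \tag{35}
$$

with a nonzero factor. If $(\alpha,\omega)\neq(0,0)$, both coefficients are nonzero. Then $\nabla\Psi$ lies in neither principal plane, and (ii) is excluded.

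Let $\omega\ne0$. By (i), $\Psi$ is real on $\Sigma$, so $r+i\omega p$ has locally constant argument there. Thus $\Sigma$ lies in a hypersurface $a_1r+a_2p=0$ with constant $a_1,a_2$. Its normal lies in a principal plane only if $a_1a_2=0$. Reality of (3) then requires $N=0$ on $p=0$, and $m=0$ on $r=0$. This proves (B).

We turn to (C). Call a type D side with $\alpha=0$ *radial* if it has the metric (1) and $n$ lies in the $(t,r)$ plane. We claim that on any other type D side with $\alpha=0$,

$$
S=0,\qquad K=0,\qquad 0\neq D\Psi\perp v . \tag{36}
$$

For $\omega\neq0$, the first and last statements follow from (B) and (35). Moreover, $K_{rr}=0$ on $p=0$ and $K_{pp}=0$ on $r=0$, because $\varrho^2$ is even in $p$ and in $r$. Since the wall is umbilic, $K=0$.

For the metric (1), the remaining possibility is that $n$ is tangent to the surfaces of constant $t$ and $r$. Then $\Sigma$ is tangent to the $(t,r)$ planes, so $0\neq D\Psi\perp v$, and (34) gives $S=0$. The $(t,r)$ surfaces are totally geodesic, so again $K=0$.

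Suppose one side obeys (36). By (i), the other side is of type D with the same $\Psi$ and $v$. It is not radial, since a radial side has $D\Psi\parallel v$. Hence $K_+=K_-=0$, which contradicts (4). So every type D side is radial.

On a radial side $\Sigma$ is locally a union of symmetry orbits. Hence $h=-d\tau^2+R(\tau)^2dV_2$ and $\Psi_\pm=M_\pm/R^3$. If both sides are conformally flat, $h$ has constant curvature and locally takes the same form, with $M_\pm=0$. In each case the symmetry extends to both sides by the argument of Sec. IV A.

### C. Comoving coordinates

Let $K^\perp_\pm$ be the eigenvalue of $K_\pm$ along the orbits. Eq. (5) gives $(RK^\perp_\pm)^2=\dot R^2+U_\pm(R)$. Eq. (4) then becomes

$$
\varepsilon_-\sqrt{\dot R^2+U_-(R)}-\varepsilon_+\sqrt{\dot R^2+U_+(R)}=\frac{\kappa\sigma}{2}R, \tag{37}
$$

where $\varepsilon_\pm$ is the sign of $K^\perp_\pm$. This is the usual equation of motion [3].

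The last step is the construction of [7]. By symmetry, each side is locally a warped product of a Lorentzian surface with $dV_2$. On that surface choose the two null coordinates $\tau_1,\tau_2$ that equal $\tau$ on the wall. Put $\eta=(\tau_1+\tau_2)/2$ and $z=(\tau_1-\tau_2)/2$, ordered so that $z$ increases along $n$. Then

$$
g_\pm=F_\pm(\eta,z)\,(-d\eta^2+dz^2)+r_\pm(\eta,z)^2\,dV_2, \tag{38}
$$

with $F_\pm=1$ and $r_\pm=R(\eta)$ on the wall $z=0$. This holds near every point of the wall, for any $M_\pm$, and completes the proof of (C).

## V. DISCUSSION

The symmetry assumed in earlier comparisons of the CC and MW approaches is a consequence of the junction conditions. Allowing the wall an arbitrary shape, and allowing Kerr–NUT–(anti-)de Sitter backgrounds, produces nothing beyond (37) and (38). In particular, the mismatch found in [10] cannot be removed by changing the parameters of the interior Kerr metric, or by giving up stationarity or axial symmetry. Our argument is local, so it also rules out open pieces of such walls.

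The main hypotheses are needed. For $\sigma=0$, every timelike hypersurface in a type D space-time satisfies the junction conditions. For $\alpha\ne0$, the rotating branes of Emparan, Horowitz and Myers [13] realize the surface $p=0$ of (B) with nonzero tension.

Our results do not forbid vacuum bubbles around rotating black holes. They show that if one side is exactly Kerr–(anti-)de Sitter with nonzero mass and spin, and the wall is not the equatorial plane, then the other side is neither of type D nor conformally flat.

We have not listed the umbilic walls of the non-rotating C-metric, examples of which appear in [13, 14], and we have not studied global extensions. Charged regions and higher dimensions also remain open, since our proof uses the vacuum equations and four-dimensional self-duality.

## APPENDIX A: DERIVATIVES OF $S$

Let $X$ be null. Eq. (9) gives

$$
(D_Xq^2)(X,X)=5(u\cdot X)(q\cdot X)^2+2\zeta\,X\cdot\big[(q\cdot X)\,q\times SX\big].
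$$

In the difference of the copies $j=1$ and $j=3$, the last term becomes $2X\cdot(G_1X\times SX)$. This vanishes because $G_1-S$ is a multiple of $h$. The copies $j=2,4$ behave in the same way. Hence the symmetrized derivative of $S$ is congruent both to $5(u_1q_1^2-u_3q_3^2)$ and to $5(u_2q_2^2-u_4q_4^2)$. This is (13).

For the curl, put $Y=q\times X$. Then

$$
(\operatorname{curl}q^2)(X,X)=(q\cdot X)(X\cdot\operatorname{curl}q)+X\cdot D_Yq .
$$

Eq. (12) gives

$$
\operatorname{curl}q=\tfrac12u\times q+\zeta(2\nu q-Sq),\qquad X\cdot D_Yq=\tfrac32(q\cdot X)\,X\cdot(u\times q)-\zeta\,Y\cdot(\nu Y+SY).
$$

Since $X$ is null and $S$ is trace-free,

$$
|Y|^2=-(q\cdot X)^2,\qquad S(Y,Y)=2(q\cdot X)S(q,X)-|q|^2S(X,X).
$$

Therefore

$$
\operatorname{curl}q^2\equiv2q\,(u\times q)+\zeta\big[3\nu q^2-3q\,(Sq)+|q|^2S\big]. \tag{A1}
$$

In the difference of the copies $1$ and $3$, the last two terms give $-3S^2$, where $S^2$ is the matrix square. Replacing $\nu_j$ by $\varpi_j+\frac13\operatorname{tr}G_1$, we obtain

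$$
\operatorname{curl}S\equiv\Phi_1-\Phi_3-3\big[G_1^2-(\operatorname{tr}G_1)G_1\big].
$$

The bracket is congruent to $\operatorname{adj}G_1=-(q_1\times q_3)^2$. With (10), this gives (14). The same calculation with $\zeta=-1$ gives (15).

## APPENDIX B: THE LINEAR EQUATIONS OF CASE II

Since $\lambda h=\sum Y_i^2/d_i$, Eq. (13) says that $u_i=\Gamma(L+d_iz_i)$ for vectors $L$ and $z_i$ with $\sum z_iY_i^2=0$. The only linear relation among the $Y_i$ is $\sum Y_i=0$.

The map $(z_i)\mapsto\sum z_iY_i^2$ is onto the ten-dimensional space of cubics. Indeed, its first three terms give every monomial in $Y_1,Y_2,Y_3$ except $Y_1Y_2Y_3$, which occurs in $Y_1Y_4^2$. So its kernel has dimension two. The cubic

$$
Y_1Y_2(Y_1+Y_2)+Y_3Y_4(Y_3+Y_4)=-\sum_{i<j<k}Y_iY_jY_k
$$

is the same for all three pairings of the indices. Hence the two-parameter family in (29) lies in the kernel, and so exhausts it.

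Eq. (27) implies

$$
Y_j\times Y_i=\Pi\sum_{k,l}\epsilon_{jikl}\frac{Y_l}{d_l},\qquad\Pi=\pm\sqrt\lambda\,c_1c_2c_3c_4,
$$

with one overall sign. Choose $\Gamma=\lambda/\Pi$ and write $\gamma_{ij}=L_j+d_i\rho_{ij}$. Modulo $h$, $Y_1^2$ and $Y_3^2$, Eq. (14) divided by $\lambda$ reads

$$
\frac{2Y_1}{d_1}\sum_{l\ne1}\frac{A_lY_l}{d_l}+\frac{2Y_3}{d_3}\sum_{l\ne3}\frac{B_lY_l}{d_l}+6Y_1Y_3-\frac{bY_2^2}{d_2}=0, \tag{B1}
$$

where

$$
\begin{aligned}
(A_2,A_3,A_4)&=(\gamma_{14}-\gamma_{13},\ \gamma_{12}-\gamma_{14},\ \gamma_{13}-\gamma_{12}),\\
(B_1,B_2,B_4)&=(\gamma_{34}-\gamma_{32},\ \gamma_{31}-\gamma_{34},\ \gamma_{32}-\gamma_{31}).
\end{aligned}
$$

Use the basis $Y_1$, $Y_3$, $Z=Y_2/d_2-Y_4/d_4$. With $W=Y_1+Y_3$,

$$
Y_2/d_2=(-W+d_4Z)/\delta,\qquad Y_4/d_4=(-W-d_2Z)/\delta .
$$

In our quotient $PZ^2=-2Y_1Y_3$, and hence $Y_2^2/d_2=2(\varphi Y_1Y_3-PWZ)/\delta^2$. The products $Y_1Z$, $Y_3Z$ and $Y_1Y_3$ form a basis of the quotient. Their coefficients in (B1) give

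$$
\frac{d_4A_2-d_2A_4}{d_1}=\frac{d_4B_2-d_2B_4}{d_3}=-\frac{bP}{\delta},\qquad \frac{(1-d_1)A_3+(1-d_3)B_1}{\delta P'}=\frac{b\varphi}{\delta^2}-3 .
$$

Substituting the $\gamma_{ij}$ gives (30). In terms of the $\xi_j$, Eq. (15) is obtained from (14) by the permutation $(12)(34)$ together with $\beta\to-\beta$. This permutation is even and preserves $(\rho_{ij})$, which gives the mirror equations.
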